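# Soundness of SeLoC by Comparing Runs under One Schedule

Claude

*Autonomous unpublished manuscript*

**Abstract.** SeLoC, due to Frumin, Krebbers and Birkedal, is a separation logic for timing-sensitive non-interference of fine-grained concurrent programs. Its soundness theorem says that a verified program is safe, and that its runs on different secrets are related by a strong low-bisimulation. The original proof turns derivability in the logic into a relation on configurations, shows that this relation is symmetric and a simulation, and then passes to its transitive closure.

We give a simpler proof of the full theorem. Our bisimulation does not mention the logic: it relates two configurations if they agree after every common schedule. Symmetry, transitivity, simulation and safety follow in a few lines from the fact that values do not reduce. The logic is then needed only to compare two given finite runs, which takes one unfolding of the double weakest precondition per step. We use the consistency of the Iris base logic, but no adequacy theorem for a program logic.

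## I. Introduction

A program is *non-interfering* if what an attacker observes does not depend on its secrets. For concurrent programs, a standard way to make this precise is the *strong low-bisimulation* of Sabelfeld and Sands [2]. This is a symmetric and transitive relation under which two thread pools match each other thread by thread and step by step.

Frumin, Krebbers and Birkedal [1] introduced SeLoC to establish this property for programs with higher-order state and fine-grained concurrency. SeLoC extends Iris [3, 4] with a *double weakest precondition* $\mathsf{dwp}$, which executes two expressions in lock-step. Their main theorem turns a proof of $\mathsf{dwp}$ into a strong low-bisimulation.

The only proof of this theorem that we know of is theirs [1, §VII and Appendix C]. It relates two configurations when a certain assertion about them is derivable under some number of modalities. Besides showing that this relation is preserved by execution, one then has two further tasks.

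First, the relation must be shown to be symmetric. This is a statement about transforming proofs, since the logic has different resources for the left and the right run.

Second, the relation is not transitive. One must take its transitive closure and verify the bisimulation conditions again for chains of related configurations.

Both tasks come from defining the bisimulation through derivability. We avoid them by defining it from the operational semantics alone, and using the logic only to show that the initial configurations belong to it.

**Contributions.**

- We illustrate the two tasks and the idea that removes them (§II).
- We exhibit one strong low-bisimulation that serves for all verified programs and also implies safety (§V-A).
- We show that $\mathsf{dwp}$ implies membership in this relation, by induction on a schedule (§V-B and §V-C).

§III and §IV give the definitions and the facts about Iris that we use. The whole proof is in §V, and it assumes no lemma of [1].

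## II. Motivating Examples

The examples in this section explain the design of the proof and are not used in it.

### A. Symmetry

Double weakest preconditions are not symmetric. Ownership of a location $\ell$ in the left heap gives

$$\ell\mapsto_{\mathsf L}0\;\vdash\;\mathsf{dwp}\;(!\ell)\;\&\;(0+0)\;\{v\,w.\;v=w\}.$$

The entailment fails if the two expressions are exchanged, because $\ell$ need not exist in the right heap. A direct proof that a relation defined by derivability is symmetric therefore exchanges the ghost state of the two heaps. It must then carry this exchange through the output invariants and, by Löb induction, through the recursive definition of $\mathsf{dwp}$.

### B. Transitivity

Relate each of the terminated programs $0$ and $1$, in both directions, to one stuck program with the same heap. This relation is symmetric, matches every step, and never relates two different values. Yet its transitive closure relates $0$ to $1$.

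So the closure step in [1] needs more than the bisimulation conditions. One also has to extract from the logic that a value is related only to values, and propagate this along chains.

### C. Schedules

Consider the following program from [1]:

$$\mathbf{let}\;x=\mathbf{ref}(\mathbf{true})\;\mathbf{in}\;\mathbf{fork}\,\{x\leftarrow\mathbf{false}\};\;!x.$$

Two runs may return different Booleans, but they cannot do so if they execute the same threads in the same order. This suggests comparing runs under a common schedule. If the comparison also records which threads have terminated and which can move, it rules out the stuck program above. It then supplies the matching steps that a bisimulation requires.

## III. Preliminaries

We recall the semantics (§III-A) and the security condition (§III-B) of [1].

### A. Configurations and schedules

A *heap* $\sigma$ is a finite map from locations to values. A thread-local step $(e,\sigma)\to(e'\vec f,\sigma')$ produces an expression $e'$, a list $\vec f$ of forked threads, and a heap $\sigma'$. We write $\mathsf{red}(e,\sigma)$ if such a step exists.

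The language of [1] is HeapLang with an allocation oracle. The only property of its reduction relation that the proof needs is that *values do not reduce*.

A *configuration* is a non-empty list of threads together with a heap. Thread $0$ is the main thread. We label a step by the thread that takes it: if $(e_k,\sigma)\to(e_k'\vec f,\sigma')$, then

$$(e_0\dots e_k\dots e_m,\;\sigma)\;\to_k\;(e_0\dots e_k'\dots e_m\,\vec f,\;\sigma').$$

A *schedule* is a finite list $\pi=k_1\dots k_n$ of indices, and $\to_\pi$ is the composite of $\to_{k_1},\dots,\to_{k_n}$. A configuration $C$ is *safe* if, whenever $C\to_\pi C'$, every thread of $C'$ is a value or is reducible in the heap of $C'$.

### B. Strong low-bisimulations

Fix a set $\mathfrak L$ of output locations. Write $\sigma_1\sim_{\mathfrak L}\sigma_2$ if, for every $\ell\in\mathfrak L$, both heaps contain the same integer at $\ell$. This can hold only if $\mathfrak L$ is finite.

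**Definition 1.** A *strong low-bisimulation* is a symmetric and transitive relation $\mathcal R$ on configurations such that $C\mathrel{\mathcal R}D$ implies:

- **(B1)** If both main threads are values, they are equal.
- **(B2)** The thread pools have the same length, and the heaps are related by $\sim_{\mathfrak L}$.
- **(B3)** If $C\to_k C'$, then $D\to_k D'$ for some $D'$ with $C'\mathrel{\mathcal R}D'$.

**Definition 2 (Security).** An expression $e$ with free variables $\vec x$ is *secure* if the following holds. For every heap with $\sigma\sim_{\mathfrak L}\sigma$, and all integer lists $\vec i,\vec j$ of length $|\vec x|$, some strong low-bisimulation relates $(e[\vec i/\vec x],\sigma)$ to $(e[\vec j/\vec x],\sigma)$.

## IV. Overview of SeLoC

We list what we take from Iris (§IV-A), recall double weakest preconditions (§IV-B), and state the theorem (§IV-C).

### A. The underlying logic

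We use Iris as described in [3, 4], the version on which SeLoC is built. It is an affine separation logic, so resources may be discarded. We write $\ulcorner\varphi\urcorner$ for the embedding of a meta-level statement $\varphi$.

**Modalities.** The later modality $\triangleright$ and the basic update $\dot\Rrightarrow$ are monotone. Writing $\bigcirc$ for either of them, we have $P\vdash\bigcirc P$ and $R*\bigcirc P\vdash\bigcirc(R*P)$. The base logic is *consistent* [3]: for every $n$,

$$\mathsf{True}\nvdash(\dot\Rrightarrow\triangleright)^n\,\mathsf{False}.\tag{consistency}$$

This fact does not involve programs. In the step-indexed model, if $\dot\Rrightarrow\triangleright P$ holds of a valid resource at index $m+1$, then $P$ holds of some valid resource at index $m$. Starting from the unit resource at index $n$, one would reach a valid resource satisfying $\mathsf{False}$.

**Invariants.** Let $W_{\mathcal E}$ denote world satisfaction together with the tokens for the mask $\mathcal E$. The fancy update is defined by

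$$\Rrightarrow_{\mathcal E,\mathcal E'}P\;\triangleq\;W_{\mathcal E}\mathrel{-\!\!*}\dot\Rrightarrow\diamond(W_{\mathcal E'}*P),\qquad\text{where }\diamond Q\triangleq\triangleright\mathsf{False}\vee Q.$$

Invariants $\boxed{P}^{\mathcal N}$ are duplicable, and the following rules hold:

$$\mathsf{True}\vdash\dot\Rrightarrow\exists\gamma_W.\;W_\top\tag{world-alloc}$$

$$P\vdash\;\Rrightarrow_{\top,\top}\boxed{P}^{\mathcal N}\tag{inv-alloc}$$

$$\boxed{P}^{\mathcal N}\vdash\;\Rrightarrow_{\top,\top\setminus\mathcal N}\triangleright P\tag{inv-open}$$

The last rule is the usual opening rule with its closing update discarded.

**Heaps.** Each side $\theta\in\{\mathsf L,\mathsf R\}$ has a copy of the standard authoritative heap $H_\theta$, which satisfies:

$$\mathsf{True}\vdash\dot\Rrightarrow\exists\gamma_\theta.\;H_\theta(\sigma)*\mathop{\ast}\limits_{\ell\in\mathrm{dom}\,\sigma}\ell\mapsto_\theta\sigma(\ell)\tag{heap-alloc}$$

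$$H_\theta(\sigma)*\ell\mapsto_\theta v\vdash\ulcorner\sigma(\ell)=v\urcorner\tag{heap-lookup}$$

The *state relation*, which [1] describes in words, is $\mathit{SR}(\sigma_1,\sigma_2)\triangleq H_{\mathsf L}(\sigma_1)*H_{\mathsf R}(\sigma_2)$. We use nothing about it beyond these two rules.

The ghost names $\gamma=(\gamma_W,\gamma_{\mathsf L},\gamma_{\mathsf R})$ are implicit free variables of assertions. As usual, a derivation is generic in them.

### B. Double weakest preconditions

The assertion $\mathsf{dwp}\;e\;\&\;s\;\{\Phi\}$ is defined by guarded recursion, with three cases:

1. If $e$ and $s$ are both values, it is $\Rrightarrow_{\top,\top}\Phi(e,s)$.
2. If exactly one of them is a value, it is $\Rrightarrow_{\top,\top}\mathsf{False}$.
3. If neither is a value, it is

$$\forall\sigma_1\,\sigma_2.\;\mathit{SR}(\sigma_1,\sigma_2)\mathrel{-\!\!*}\;\Rrightarrow_{\top,\emptyset}\big(\ulcorner\mathsf{red}(e,\sigma_1)\wedge\mathsf{red}(s,\sigma_2)\urcorner*\mathsf{Next}\big).$$

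Here $\mathsf{Next}$ asserts, for all steps $(e,\sigma_1)\to(e'\vec f,\sigma_1')$ and $(s,\sigma_2)\to(s'\vec g,\sigma_2')$, that

$$\Rrightarrow_{\emptyset,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top}\big(\mathit{SR}(\sigma_1',\sigma_2')*\mathsf{dwp}\;e'\;\&\;s'\;\{\Phi\}*\mathsf{Forks}(\vec f,\vec g)\big),$$

where

$$\mathsf{Forks}(\vec f,\vec g)\;\triangleq\;\ulcorner|\vec f|=|\vec g|\urcorner*\mathop{\ast}\limits_{r}\mathsf{dwp}\;f_r\;\&\;g_r\;\{\mathsf{True}\}.$$

*A note on notation.* The figure in [1] indexes the last conjunction by $\vec f\times\vec g$, and the text explains that the threads are related pairwise. This has to mean position by position, in lists of equal length, as above. A literal Cartesian product would be empty when only one side forks, and would accept the insecure program $\mathbf{if}\;x=0\;\mathbf{then}\;\mathbf{fork}\,\{()\}\;\mathbf{else}\;(\mathbf{if}\;\mathbf{true}\;\mathbf{then}\;()\;\mathbf{else}\;())$.

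### C. The soundness theorem

The output locations are governed by the invariants

$$I_{\mathfrak L}\triangleq\mathop{\ast}\limits_{\ell\in\mathfrak L}\boxed{O_\ell}^{\mathcal N_\ell},\qquad O_\ell\triangleq\exists z\in\mathbb Z.\;\ell\mapsto_{\mathsf L}z*\ell\mapsto_{\mathsf R}z,$$

where $\mathcal N_\ell$ is a name space for $\ell$.

**Theorem 3 (Soundness [1, §IV-C]).** Let $e$ have free variables $\vec x$, and suppose that

$$I_{\mathfrak L}\vdash\forall\vec i,\vec j.\;\mathsf{dwp}\;e[\vec i/\vec x]\;\&\;e[\vec j/\vec x]\;\{v\,w.\;\ulcorner v=w\urcorner\},$$

where $\vec i,\vec j$ range over integer lists of length $|\vec x|$. Then:

- $e$ is secure;
- $(e[\vec i/\vec x],\sigma)$ is safe for every such $\vec i$ and every heap with $\sigma\sim_{\mathfrak L}\sigma$.

## V. Soundness

We first construct the bisimulation (§V-A). We then introduce an abbreviation that handles the modalities (§V-B), and use it to follow two runs (§V-C).

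### A. A bisimulation from the semantics

**Definition 4.** Configurations $C=(\vec e,\sigma_1)$ and $D=(\vec s,\sigma_2)$ *agree*, written $C\simeq D$, if:

- **(A1)** $|\vec e|=|\vec s|$.
- **(A2)** For each $\ell\in\mathfrak L$, both heaps contain the same integer at $\ell$.
- **(A3)** For each index $k$ of both pools, either $e_k$ and $s_k$ are both values, and equal if $k=0$, or both $\mathsf{red}(e_k,\sigma_1)$ and $\mathsf{red}(s_k,\sigma_2)$ hold.

They *always agree*, written $C\approx D$, if for all $\pi$, $C'$ and $D'$,

$$C\to_\pi C'\ \text{ and }\ D\to_\pi D'\quad\text{imply}\quad C'\simeq D'.$$

**Lemma 5.** The relation $\approx$ is a strong low-bisimulation. If $C\approx C$, then $C$ is safe.

*Proof.* Values do not reduce, so no thread can fall under both alternatives of (A3). Hence $\simeq$ is transitive. It is visibly symmetric, and therefore so is $\approx$.

*Conditions (B1)–(B3).* Let $C\approx D$. The empty schedule gives $C\simeq D$, and thus (B1) and (B2). If $C\to_k C'$, then thread $k$ of $C$ is not a value, so (A1) and (A3) give a step $D\to_k D'$. Runs from $C'$ and $D'$ under $\pi$ extend to runs from $C$ and $D$ under $k\pi$. Hence $C'\approx D'$, which is (B3).

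*Transitivity.* Let $C\approx D\approx E$, with $C\to_\pi C'$ and $E\to_\pi E'$. Applying (B3) along $\pi$ gives a run $D\to_\pi D'$. Then $C'\simeq D'\simeq E'$, so $C'\simeq E'$.

*Safety.* If $C\approx C$ and $C\to_\pi C'$, then using this run on both sides gives $C'\simeq C'$. By (A3), every thread of $C'$ is a value or is reducible. ∎

### B. Entailment up to modalities

Let $M P\triangleq\dot\Rrightarrow\triangleright P$. Write $P\leadsto Q$ if there is a natural number $n$ with $P\vdash M^nQ$. The number $n$ is chosen outside the logic, so it does not depend on the ghost names.

**Lemma 6.**

1. The relation $\leadsto$ contains $\vdash$ and is transitive. If $P\leadsto Q$, then $R*P\leadsto R*Q$ and $(\exists\gamma.\,P)\leadsto(\exists\gamma.\,Q)$.
2. We have $\triangleright P\leadsto P$, and $\dot\Rrightarrow P\leadsto P$, and $W_{\mathcal E}*(\Rrightarrow_{\mathcal E,\mathcal E'}P)\leadsto W_{\mathcal E'}*P$.
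3. If $\mathsf{True}\leadsto\ulcorner\varphi\urcorner$, then $\varphi$ holds.

*Proof.* (1) Entailment is the case $n=0$. Each $M^n$ is monotone and admits framing, which gives transitivity and the rule for $*$. For the last rule, use $P\vdash M^nQ\vdash M^n\exists\gamma.\,Q$ and eliminate the existential on the left.

(2) Take $n=1$. The first two claims follow from the introduction rules of the modalities. The third follows from the definition of the fancy update and $\diamond Q\vdash\triangleright Q$.

(3) If $\varphi$ were false, then $\ulcorner\varphi\urcorner\vdash\mathsf{False}$, contradicting (consistency). ∎

From now on we use parts 1 and 2 without mention.

### C. Following two runs

**Proposition 7.** Suppose that $I_{\mathfrak L}\vdash\mathsf{dwp}\;e\;\&\;s\;\{\Phi\}$, where $\Phi(v,w)\vdash\ulcorner v=w\urcorner$ for all $v,w$. If $\tau_1\sim_{\mathfrak L}\tau_2$, then $(e,\tau_1)\approx(s,\tau_2)$.

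*Proof.* Put $C_0=(e,\tau_1)$ and $D_0=(s,\tau_2)$. Let $\Phi_0=\Phi$, and let $\Phi_k=\mathsf{True}$ for $k>0$. For $C=(\vec e,\sigma_1)$ and $D=(\vec s,\sigma_2)$ with pools of equal length, define

$$J(C,D)\;\triangleq\;W_\top*\mathit{SR}(\sigma_1,\sigma_2)*I_{\mathfrak L}*\mathop{\ast}\limits_k\mathsf{dwp}\;e_k\;\&\;s_k\;\{\Phi_k\}.$$

If the lengths differ, let $J(C,D)\triangleq\mathsf{False}$.

When neither $e_k$ nor $s_k$ is a value, case 3 of the definition of $\mathsf{dwp}$ gives

$$
\begin{aligned}
&W_\top*\mathit{SR}(\sigma_1,\sigma_2)*\mathsf{dwp}\;e_k\;\&\;s_k\;\{\Phi_k\}\\
&\qquad\leadsto\;W_\emptyset*\ulcorner\mathsf{red}(e_k,\sigma_1)\wedge\mathsf{red}(s_k,\sigma_2)\urcorner*\mathsf{Next}.
\end{aligned}\tag{1}
$$

We establish three claims. The last two are trivial if $J(C,D)$ is $\mathsf{False}$, so in proving them we assume that $C$ and $D$ have pools of equal length.

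*Initialization: $\mathsf{True}\leadsto\exists\gamma.\,J(C_0,D_0)$.*

Apply (world-alloc), and apply (heap-alloc) on each side. Discarding the points-to assertions outside $\mathfrak L$ gives

$$\mathsf{True}\leadsto\exists\gamma.\;W_\top*\mathit{SR}(\tau_1,\tau_2)*\mathop{\ast}\limits_{\ell\in\mathfrak L}\big(\ell\mapsto_{\mathsf L}\tau_1(\ell)*\ell\mapsto_{\mathsf R}\tau_2(\ell)\big).$$

Since $\tau_1\sim_{\mathfrak L}\tau_2$, the factor for $\ell$ entails $O_\ell$. Finitely many uses of (inv-alloc) turn these factors into $I_{\mathfrak L}$. Duplicate $I_{\mathfrak L}$ and apply the hypothesis to one copy.

*Preservation: if $C\to_kC'$ and $D\to_kD'$, then $J(C,D)\leadsto J(C',D')$.*

Let the two steps be $(e_k,\sigma_1)\to(e_k'\vec f,\sigma_1')$ and $(s_k,\sigma_2)\to(s_k'\vec g,\sigma_2')$. Neither $e_k$ nor $s_k$ is a value, so (1) applies. Instantiate $\mathsf{Next}$ with these steps and remove its three modalities. This leads to

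$$W_\top*\mathit{SR}(\sigma_1',\sigma_2')*\mathsf{dwp}\;e_k'\;\&\;s_k'\;\{\Phi_k\}*\mathsf{Forks}(\vec f,\vec g).$$

The last factor says that $|\vec f|=|\vec g|$. The new threads therefore occupy the same positive indices in both pools, and at those indices $J$ asks for the postcondition $\mathsf{True}$. Framing $I_{\mathfrak L}$ and the other threads gives $J(C',D')$.

*Observation: $J(C,D)\leadsto\ulcorner\varphi\urcorner$, where $\varphi$ is (A1), or (A2) for one location, or (A3) for one index.*

Condition (A1) holds by our assumption on the lengths.

For (A2) at $\ell$, use (inv-open) and remove the later. This gives $J(C,D)\leadsto\mathit{SR}(\sigma_1,\sigma_2)*O_\ell$. By (heap-lookup) on both sides, this entails that both heaps contain the same integer at $\ell$.

For (A3) at $k$, follow the three cases of $\mathsf{dwp}$:

- If both threads are values, then $J(C,D)\leadsto\Phi_k(e_k,s_k)$, which entails their equality when $k=0$.
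- If exactly one is a value, then $J(C,D)\leadsto\mathsf{False}$.
- If neither is a value, then (1) gives the reducibility of both.

*Conclusion.* Fix runs $C_0\to_\pi C$ and $D_0\to_\pi D$, and let $\varphi$ be one of the conditions that make up $C\simeq D$. Using preservation once for each entry of $\pi$, we obtain

$$\mathsf{True}\;\leadsto\;\exists\gamma.\,J(C_0,D_0)\;\leadsto\;\exists\gamma.\,J(C,D)\;\leadsto\;\ulcorner\varphi\urcorner.$$

The last link uses that $\varphi$ does not mention $\gamma$. By Lemma 6(3), $\varphi$ holds. Since $\varphi$ was arbitrary, $C\simeq D$. ∎

Each condition $\varphi$ gets its own chain. For that reason an observation may consume its resources and leave an invariant open.

*Proof of Theorem 3.* Let $\sigma\sim_{\mathfrak L}\sigma$. For all $\vec i,\vec j$, Proposition 7 gives

$$(e[\vec i/\vec x],\sigma)\approx(e[\vec j/\vec x],\sigma).$$

By Lemma 5, $\approx$ is a strong low-bisimulation, so $e$ is secure. Taking $\vec j=\vec i$, the same lemma gives safety. ∎

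The soundness theorem for semantic typing [1, §V-A] follows in the same way. Its hypothesis unfolds to that of Proposition 7, with the postcondition that the two results are equal integers.

## VI. Related Work

### A. The original soundness proof

Frumin *et al.* [1] define their relation by the derivability of an assertion that is essentially our $J$, and we take that assertion from them. Our three claims in Proposition 7 correspond to their lifting proposition and to the clauses on values, heaps and reductions in their main lemma.

The saving is in what surrounds these claims. Their proof also needs the symmetry of the derivability relation, the transitive closure, and a second verification of the bisimulation conditions for that closure. Safety is an additional conclusion, since a strong low-bisimulation may relate stuck programs. Lemma 5 replaces all of this by an argument that does not involve Iris. In particular, we never exchange the two sides of a derivation, and we use no Löb induction.

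### B. Non-interference as a property of two runs

Treating non-interference as a property of pairs of runs is the basis of self-composition, studied by Barthe *et al.* [5], and of the notion of 2-safety of Terauchi and Aiken [6]. Ernst and Murray [7] express the guarantee of SecCSL using runs labeled by schedules, and Murray *et al.* [8] extend that approach to declassification. These are the closest precedents for Definition 4. They concern first-order languages with primitive locks, and use security conditions other than Definition 1.

Lemma 5 adapts the classical observation that trace equivalence and bisimilarity coincide for determinate systems; see Engelfriet [9]. Because $\approx$ quantifies over all runs on both sides and records reducibility, the lemma does not need determinism. The appendix proves the converse for a deterministic semantics.

### C. Adequacy in Iris

Unfolding a weakest precondition along a fixed finite run, and then appealing to the base logic, is how Krebbers *et al.* [3] and Jung *et al.* [4] prove unary adequacy. Proposition 7 applies that method to two runs. The relation $\leadsto$ hides the step count of an iterated modality similar to the future modality of Timany *et al.* [10]. Instantiating a proof anew to obtain a further pure fact is also a known device; Crawford [11] discusses its use in the adequacy proof for Iris with later credits.

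## VII. Conclusions and Future Work

We have proved the soundness theorem of SeLoC from one lemma about the operational semantics and one pass along a pair of finite runs. The bisimulation is the same for all programs and secrets, and the proof uses no property of the allocation oracle. The argument has not been mechanized. Adding it to the Coq development of SeLoC would be a natural next step.

## Appendix: Exactness of the Bisimulation

The following converse is not needed for Theorem 3. It shows that, for the semantics of [1], the relation $\approx$ expresses exactly the two conclusions of that theorem.

**Proposition 8.** Suppose that thread-local reduction is deterministic. Then $C\approx D$ if and only if $C$ and $D$ are safe and some strong low-bisimulation relates them.

*Proof.* If $C\approx D$, then symmetry and transitivity give $C\approx C$ and $D\approx D$, and Lemma 5 applies.

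Conversely, let $C$ and $D$ be safe and related by a strong low-bisimulation $\mathcal R$. Let $C\to_\pi C'$ and $D\to_\pi D'$. By (B3) and determinism, $C'\mathrel{\mathcal R}D'$, so (B2) gives (A1) and (A2). By (B3) and symmetry, a thread is reducible in $C'$ exactly when it is reducible in $D'$. By safety, a thread that is reducible in neither is a value in both. For the main thread, these values are equal by (B1). This gives (A3). ∎
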